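# The PR and SNPR distances are at most twice the agreement distance, and the factor two is optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klawitter proved that the prune-and-regraft (PR) distance of two rooted binary phylogenetic networks is at most three times their agreement distance, and that the subnet prune-and-regraft (SNPR) distance is at most six times their agreement distance. We replace both constants by two and show that two is optimal in both cases. For SNPR we determine the exact worst case for every value of the agreement distance and every difference in reticulation numbers. For PR we construct arbitrarily distant pairs that are within three operations of the upper bound.

## 1. Introduction

Maximum agreement forests characterise the rooted subtree prune-and-regraft distance of two phylogenetic trees [2]. Klawitter [7] extended them to networks and obtained the *agreement distance* $d_{\rm AD}$. He compared it with the distance $d_{\rm SNPR}$ of Bordewich, Linz and Semple [1], and with the distance $d_{\rm PR}$, which also allows the head moves of Gambette et al. [5].

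**Previous results.** To our knowledge, the best general bounds are those of [7, Theorems 5.2 and 5.3, Corollary 5.5]:
$$
d_{\rm AD}\le d_{\rm PR}\le 3\,d_{\rm AD},\qquad d_{\rm AD}\le d_{\rm SNPR}\le 6\,d_{\rm AD}.
$$
Klawitter gave a pair with $d_{\rm AD}=3$ and $d_{\rm PR}=4$, and suggested that the true factor for PR might be closer to two. Kelk, Linz and Semple [6] record the tightness of the SNPR bounds as unknown. They prove tight bounds in a different setting, namely for a weighted SNPR distance within the class of tree-child networks and a different agreement measure. When one of the two networks is a tree, agreement forests characterise $d_{\rm SNPR}$ exactly [8].

**New results.** Write $r(N)$ for the number of reticulations of $N$.

**Theorem 1.** *For all rooted binary phylogenetic networks $N,N'$ on the same leaf set,*
$$
d_{\rm PR}(N,N')\le d_{\rm SNPR}(N,N')\le 2\,d_{\rm AD}(N,N')-|r(N)-r(N')|.
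$$

**Theorem 2.** *For all integers $d\ge1$ and $0\le l\le d$, there are networks $N,N'$ with*
$$
d_{\rm AD}(N,N')=d,\qquad r(N')-r(N)=l,\qquad d_{\rm SNPR}(N,N')=2d-l.
$$

**Theorem 3.** *For every integer $w\ge2$, there are networks $N,N'$ with $r(N)=r(N')$ and*
$$
d_{\rm AD}(N,N')\le 2w,\qquad d_{\rm PR}(N,N')\ge 4w-3 .
$$

Together with Klawitter's lower bound, Theorem 1 gives
$$
d_{\rm AD}\le d_{\rm PR}\le d_{\rm SNPR}\le 2\,d_{\rm AD}.
$$
By Theorems 2 and 3, neither rearrangement distance is bounded by $c\,d_{\rm AD}+O(1)$ for any $c<2$.

The proof of Theorem 1 uses Klawitter's idea of temporarily moving edges to the root edge. The improvement comes from handling all edges in one sweep along a topological order of the target network. Theorems 2 and 3 are proved with potential functions.

## 2. Definitions

Graphs are directed and may have parallel edges. A vertex has *type* $(i,j)$ if it has in-degree $i$ and out-degree $j$. We write $u\leadsto v$, and say that $u$ *reaches* $v$, if there is a directed path from $u$ to $v$, possibly of length zero.

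A *network* on a finite set $X$ is an acyclic graph with a root of type $(0,1)$ labelled $\rho$ and with leaves of type $(1,0)$ labelled bijectively by $X$. All other vertices are unlabelled and are *tree vertices*, of type $(1,2)$, or *reticulations*, of type $(2,1)$. Networks are compared up to label-preserving isomorphism.

Each of the following operations is allowed whenever its result is a network.

- **Tail move.** Delete an edge $(u,v)$ whose tail is a tree vertex, suppress $u$, subdivide an edge by a new vertex $u'$, and add $(u',v)$.
- **Head move.** Delete an edge $(u,v)$ whose head is a reticulation, suppress $v$, subdivide an edge by a new vertex $v'$, and add $(u,v')$.
- **Addition.** Subdivide an edge by $v'$, then subdivide an edge by $u'$, and add $(u',v')$.
- **Deletion.** Delete an edge from a tree vertex to a reticulation and suppress both ends.

In the first three cases we call the added edge the *new edge*. The inverse of a tail move is a tail move, the inverse of a head move is a head move, and additions and deletions are mutually inverse. The distance $d_{\rm PR}$ is the least number of operations that transform one network into the other. The distance $d_{\rm SNPR}$ is defined in the same way without head moves, so $d_{\rm PR}\le d_{\rm SNPR}$.

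Let $v$ be an end of an edge $e$, where $v$ is labelled or has degree three. *Pruning $e$ at $v$* replaces this end of $e$ by a new unlabelled vertex of degree one, called a *sprout*, and then suppresses $v$ if it has type $(1,1)$. In a sequence of prunings of a network, each vertex can play the role of $v$ at most once. The number of sprouts equals the number of prunings.

Suppose that $l=r(N')-r(N)\ge0$. Let $s$ be the least number of sprouts in a graph $G$ such that

- $G$ can be obtained from $N$ by prunings, and
- the disjoint union of $G$ and $l$ single edges can be obtained from $N'$ by prunings.

Then $d_{\rm AD}(N,N')=d_{\rm AD}(N',N)=s+l$. Klawitter phrases this definition using agreement embeddings. The two forms are equivalent by [7, Lemma 3.1], which states that a graph has an agreement embedding into a network if and only if it can be obtained from that network by prunings.

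## 3. The upper bound

A *subdivided network* is defined like a network, except that unlabelled vertices of type $(1,1)$ are also allowed. Suppressing these vertices gives its *underlying network*. Summing in-degrees shows that a subdivided network with $r$ reticulations satisfies
$$
|E|-|V|=r-1. \tag{1}
$$
An *ear* from $u$ to $v$ is a directed path from $u$ to $v$ whose edges and interior vertices are new.

**Lemma 4.** *Let $L$ and $L'$ both be subdivided networks.*

*(a) If $L'$ arises from $L$ by adding an ear, then their underlying networks differ by one addition.*

*(b) If $L'$ arises from $L$ by deleting an edge $(x,v)$ and adding an ear from a vertex $u\ne x$ to $v$, then their underlying networks differ by at most one tail move.*

*Proof.* In (a), the degree conditions force both ends of the ear to have type $(1,1)$ in $L$. They serve as the two subdivision vertices of an addition.

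In (b), the degree conditions force $x$ to be a tree vertex of $L$ and $u$ to have type $(1,1)$ in $L$. Let $e$ be the edge of the underlying network that contains $(x,v)$. Since $L'$ is acyclic, $u$ lies neither on $e$ nor below $e$. The change therefore moves the tail of $e$ to $u$. ∎

Fix $N,N',l,s,G$ as in the definition of $d_{\rm AD}$. We first superimpose the two networks.

**Lemma 5.** *There are subdivisions $M$ of $N$ and $M'$ of $N'$, sharing their labelled vertices and possibly other vertices and edges, such that*

1. *$V(M)\subseteq V(M')$;*
2. *$|E(M)\setminus E(M')|=s$;*
3. *in $M\cup M'$, labelled vertices have degree one and all other vertices have degree at most three.*

*Proof.* If a pruning at $v$ does not suppress $v$, then $v$ becomes an isolated labelled vertex or a vertex of type $(2,0)$ or $(0,2)$. Form $G^+$ from $G$ by attaching to every such vertex a pendant edge with a new unlabelled end. Direct it like the edge that was lost: out of $\rho$ and out of vertices of type $(2,0)$, and into leaves and vertices of type $(0,2)$. In $G^+$, labelled vertices have degree one and unlabelled vertices have degree one or three.

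Let $M$ be obtained by replacing each edge of $N$ by a path of five edges. Each pruning that leads to $G$ detaches one edge-end at some vertex $v$ of $N$. On the corresponding path of $M$, select the first edge as seen from $v$ if the pruning suppresses $v$, and the second edge otherwise. Deleting the $s$ selected edges leaves a spanning subgraph $H$ of $M$ that is a subdivision of $G^+$.

Apply the same construction to $N'$, and discard the $l$ extra components from the resulting subgraph. This gives a subdivision $M'$ of $N'$ with a subgraph $H'$ that is a subdivision of $G^+$. The unlabelled degree-one vertices of $G^+$ have degree two in both $M$ and $M'$.

Suppose that an edge of $G^+$ is represented by a path with $i$ interior vertices in $H$ and by a path with $j$ interior vertices in $H'$. Subdivide the last edge of the former path $j$ times and the first edge of the latter path $i$ times. Do this for every edge of $G^+$. Then identify $H$ with $H'$, keeping all other vertices and edges distinct. Properties 1 and 2 hold.

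For property 3, there are three kinds of vertices in $H$. An interior vertex of one of the identified paths has an edge outside $H$ in at most one of $M$ and $M'$. An unlabelled degree-one vertex of $G^+$ has one edge in $H$ and one further edge in each of $M$ and $M'$. Every other vertex of $G^+$ has all its edges in $H$. Vertices outside $H$ belong only to $M'$, so property 3 follows. ∎

### Proof of Theorem 1

Take $M,M'$ from Lemma 5, and call the $s$ edges of $E(M)\setminus E(M')$ *red*. By property 3, no red edge meets a labelled vertex.

Subdivide the common root edge, in both graphs, by one new vertex $\pi_e$ for each red edge $e$. The *parked copy* of a red edge $e=(u,v)$ is $\hat e=(\pi_e,v)$. Fix a topological order of $M'$. It begins with $\rho$ and the vertices $\pi_e$. Hence all edges of $M'$ and all parked copies point forward in this order.

We modify a graph $L$, initially equal to $M$, and maintain three invariants.

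- **(I1)** $L$ is a subdivided network and $V(M)\subseteq V(L)\subseteq V(M')$.
- **(I2)** Every edge of $L$ is an edge of $M'$, a red edge or a parked copy. No red edge is present together with its parked copy.
- **(I3)** A parked copy in $L$ is the only edge of $L$ entering its head.

Property 3 and (I2) imply the upper bounds on degrees that (I1) requires. The two steps below never leave a vertex without a required incoming or outgoing edge, and they plainly preserve (I2) and (I3). So only acyclicity needs checking.

**Extend at $u$.** This step is allowed if $u\in V(L)$ has an outgoing edge in $M'$ that is not in $L$, and no red edge of $L$ has its tail later than $u$. Start along the missing edge and follow edges of $M'$ until first meeting a vertex $v$ of $L$. This must happen because $L$ contains all leaves. Add this ear to $L$. If a parked copy enters $v$, delete it.

A new cycle would contain a path from $v$ back to $u$. This is impossible, since $v$ is later than $u$ and every edge whose tail is later than $u$ points forward. By Lemma 4, the step costs at most one addition or tail move.

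**Remove $e$.** This step is allowed if $e=(u,v)$ is a red edge of $L$ and $u$ has another outgoing edge in $L$. If $v$ has another incoming edge, delete $e$. Otherwise replace $e$ by $\hat e$.

No cycle arises, because the only ancestors of $\pi_e$ lie on the subdivided root edge. By Lemma 4, the step costs at most one deletion or tail move.

**The sweep.** While $L$ has a red edge, choose one, say $e=(u,v)$, whose tail is latest. If $e$ is the only edge of $L$ leaving $u$, first extend at $u$. This is allowed because $u$ has an outgoing edge in $M'$. Then remove $e$.

When no red edge remains, extend for as long as possible. Every vertex of $M'$ is reachable from $\rho$, so at the end $L$ contains $M'$. By (I3) no parked copy remains, and hence $L=M'$.

There are exactly $s$ removals. To count the extensions, consider
$$
|E(L)\cap E(M')|-|V(L)|.
$$
A removal leaves this quantity unchanged, and an extension increases it by one. By (1), it starts at $r(N)-1-s$ and ends at $r(N')-1$. So there are $s+l$ extensions, and
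$$
d_{\rm SNPR}(N,N')\le 2s+l=2\,d_{\rm AD}(N,N')-l. \qquad ∎
$$

Given the prunings that produce $G$, this construction takes polynomial time.

## 4. The bound is exact for SNPR

### Proof of Theorem 2

Put $s=d-l$. Take any network without reticulations whose leaves are $a_i,b_i,c_i$ for $1\le i\le d$. Obtain $N$ by adding, for each $i\le s$, an edge from the pendant edge of $c_i$ to the pendant edge of $a_i$. Obtain $N'$ by adding instead, for each $i\le d$, an edge from the pendant edge of $c_i$ to the pendant edge of $b_i$. Then $r(N')-r(N)=l$.

In both networks, prune the added edges with $i\le s$ at their heads. In $N'$, also prune the other $l$ added edges at both ends. This shows that $d_{\rm AD}(N,N')\le s+l=d$.

In any network on these leaves, assign values in $\{-1,0,1\}$ to the edges from the bottom up:

- the edges entering $a_i$, $b_i$ and $c_i$ have values $1$, $-1$ and $0$, respectively;
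- edges entering reticulations have value $0$;
- the edge entering a tree vertex with outgoing values $x,y$ has value $\operatorname{sgn}(x+y)$.

The last rule is Fitch's parsimony rule for two states [4]; see [3] for the connection between parsimony and tree rearrangements. Let $\sigma$ be the sum of the values of the edges leaving reticulations. Then $\sigma(N)=s$ and $\sigma(N')=-d$.

Suppose that the value of one edge is changed by $\delta$ and the values above it are recomputed. The change travels up a single path of tree vertices and stops at the first reticulation or at the root. On the integers, $\operatorname{sgn}$ is nondecreasing and 1-Lipschitz. Hence $\sigma$ changes by an amount between $0$ and $\delta$.

Consider a tail move of an edge of value $x$. Nothing below the edge changes. Detaching it changes $\sigma$ by an amount between $0$ and $-x$. Reattaching it changes $\sigma$ by an amount between $0$ and $x$. The net change is at most one in absolute value.

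Consider an addition whose head subdivides an edge of value $z$. First insert the head and treat it as a reticulation. This adds the term $z$ to $\sigma$ and changes the value just above the head by $-z$. The net change lies between $0$ and $z$. Attaching the new edge, which has value $0$, changes nothing further. Deletions are inverses of additions.

Every SNPR operation therefore changes $\sigma$ by at most one. With Theorem 1 we obtain
$$
2d-l=s+d\le d_{\rm SNPR}(N,N')\le 2\,d_{\rm AD}(N,N')-l\le 2d-l .
$$
Equality holds throughout. ∎

## 5. The factor two is optimal for PR

The pairs in Section 4 are only $d$ PR operations apart, so Theorem 3 needs a different obstruction. We construct networks that differ in the tails of $2w$ edges, and in which acyclicity forces about $2w$ further operations.

### 5.1 A potential for PR operations

Let $L$ be a network. Let $\mathcal O$ and $\mathcal Z$ be disjoint sets of unlabelled vertices, whose members we call *terminals*. Let $I=[b,b+2]$ with $b\in\{0,-1\}$. Take a function $f:\mathcal Z\to I$ and put $f=0$ on $\mathcal O$. Write $t^+=\max\{t,0\}$, and define
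$$
\varphi(t)=\begin{cases}t/2,&t\le2,\\ t-1,&2\le t\le3,\\ 2,&t\ge3.\end{cases}
$$
This function is nondecreasing and 1-Lipschitz. For $t\le4$ it satisfies $t/2\le\varphi(t)\le\max\{t/2,\,t-1\}$. It follows that, for $x,y\in I$,
$$
\bigl(\varphi(x+y)-y\bigr)^+\le\frac{x-b}{2},\qquad
\bigl(y-\varphi(x+y)\bigr)^+\le1-\frac{x-b}{2}. \tag{2}
$$

For a weighting $\lambda:E(L)\to I$, define
$$
\Gamma_\lambda(v)=\begin{cases}f(v),&\text{if $v$ is a terminal},\\[2pt] \varphi\Bigl(\sum_{e\text{ leaving }v}\lambda(e)\Bigr),&\text{otherwise.}\end{cases}
$$
These values lie in $I$, and they are $0$ at leaves. Since $L$ is acyclic, there is a unique weighting $\lambda^*$ with $\lambda^*(e)=\Gamma_{\lambda^*}(v)$ for every edge $e=(u,v)$. Our potential is
$$
\Phi_f(L)=\sum_{e\text{ with tail in }\mathcal O}\lambda^*(e).
$$
It depends only on the values of $f$ at terminals reachable from $\mathcal O$.

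Replacing $\varphi(t)$ by $t/2$ and unrolling the recursion gives
$$
\Lambda_f(L)=\sum_P 2^{-i(P)}f(\text{last vertex of }P).
$$
Here $P$ ranges over the paths from $\mathcal O$ to $\mathcal Z$ with no interior terminal, and $i(P)$ is the number of interior vertices of $P$. Thus
$$
\Phi_f=\Lambda_f\ \text{ if } -1\le f\le 1,\qquad \Phi_f\ge\Lambda_f\ \text{ if }0\le f\le2. \tag{3}
$$

The *defect* of an edge $e=(u,v)$ under a weighting $\lambda$ is $\delta(e)=(\lambda(e)-\Gamma_\lambda(v))^+$. Let $E_{\mathcal O}$ be the set of edges whose tails are reachable from $\mathcal O$.

**Lemma 6.** *Every weighting $\lambda:E(L)\to I$ satisfies*
$$
\Phi_f(L)\ge\sum_{e\text{ with tail in }\mathcal O}\lambda(e)-\sum_{e\in E_{\mathcal O}}\delta(e).
$$

*Proof.* Put $\eta=(\lambda-\lambda^*)^+$. For $e=(u,v)$ we have
$$
\eta(e)\le\delta(e)+\bigl(\Gamma_\lambda(v)-\Gamma_{\lambda^*}(v)\bigr)^+ .
$$
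The last term is zero if $v$ is a terminal or a leaf. Otherwise it is at most
$$
\frac1{\operatorname{indeg}(v)}\sum_{e'\text{ leaving }v}\eta(e').
$$
At a tree vertex this holds because $\varphi$ is nondecreasing and 1-Lipschitz. At a reticulation it holds because $\varphi(t)=t/2$ on $I$.

Sum over $e\in E_{\mathcal O}$. On the right, $\eta(e')$ occurs only for edges $e'\in E_{\mathcal O}$ whose tails are not terminals, each with total coefficient at most one. Cancelling these terms gives
$$
\sum_{e\text{ with tail in }\mathcal O}\eta(e)\le\sum_{e\in E_{\mathcal O}}\delta(e),
$$
which implies the claim. ∎

**Lemma 7.** *Let $L'$ arise from $L$ by one PR operation that suppresses no terminal.*

*(a) We have $|\Phi_f(L')-\Phi_f(L)|\le1$.*

*(b) Suppose that $I=[0,2]$, that the operation is not a deletion, and that no vertex it creates is reachable from $\mathcal O$ in $L'$. For a tail move, suppose also that the suppressed vertex is not reachable from $\mathcal O$ in $L$. Then $\Phi_f(L')\ge\Phi_f(L)$.*

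*Proof.* Transfer the weighting $\lambda^*$ of $L$ to a weighting $\lambda$ of $L'$ by these rules:

- an edge formed by a suppression keeps the weight of its upper part;
- both halves of a subdivided edge keep its weight;
- a moved edge keeps its weight;
- in an addition, the new edge gets half the weight of the edge subdivided by its head.

Every surviving vertex keeps the weights of its outgoing edges. In particular, the total weight leaving $\mathcal O$ is still $\Phi_f(L)$. Defects arise only on edges formed by suppressions and on edges entering new vertices. If an edge with a defect is then subdivided, its lower half inherits that defect. We show that the total defect is at most one.

*Tail move.* Let the moved edge have weight $x$. Let the other edge leaving its old tail have weight $y$, and let the subdivided edge have weight $z$. By (2), the total defect is
$$
\bigl(\varphi(x+y)-y\bigr)^++\bigl(z-\varphi(x+z)\bigr)^+\le1 .
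$$

*Head move.* Let the moved edge have weight $x$. The other edge entering its old head also has weight $x$, and the edge leaving that head has weight $2x$. Let the subdivided edge have weight $2x'$. The suppression causes a defect of $(-x)^+$. The two edges entering the new reticulation have defects $(x-x')^+$ and $(x')^+$. Since $0,2x,2x'\in I$, the total is
$$
\max\{0,x,x'\}-\min\{0,x,x'\}\le1 .
$$

*Addition.* Let the new edge have weight $x\le1$, and let the edge subdivided by its tail have weight $y$. The total defect is $x^++(y-\varphi(x+y))^+$. If $x<0$, this is at most one by (2). If $x\ge0$, it is at most $x+(1-x)$, because $\varphi(t)\ge t-1$ for $t\le3$.

*Deletion.* Let the deleted edge have weight $x$. By (2), the two suppressions cause a total defect of at most $(x-b)/2+(-x)^+\le1$. This includes the case of parallel edges, where the defect of the single resulting edge is at most the sum of the two contributions.

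Lemma 6 now gives $\Phi_f(L')\ge\Phi_f(L)-1$. Applying this also to the inverse operation proves (a).

For (b), edges entering or leaving new vertices are not in $E_{\mathcal O}$. In a head move the suppression causes no defect, because $x\ge0$. In a tail move, the parent of the suppressed vertex is not reachable from $\mathcal O$ in $L$. It is not reachable in $L'$ either, since no path from $\mathcal O$ uses the new edge. So no edge of $E_{\mathcal O}$ has a positive defect, and Lemma 6 gives (b). ∎

### 5.2 The networks

Fix $w\ge2$, and put $D=9w$ and $K=2^D$. For $1\le p\le w$ we use two *fans* $A_p,C_p$ and three *funnels* $S_p,O_p,T_p$. Define a relation $\prec$ from fans to funnels by
$$
A_p\prec S_q\ \text{ and }\ C_p\prec O_q\quad\text{for }q<p,
\qquad
A_p\prec O_q\ \text{ and }\ C_p\prec T_q\quad\text{for }q>p .
$$
Each fan is related to exactly $w-1$ funnels.

A **fan** consists of a complete binary out-tree with $D$ levels of tree vertices, whose $K$ outgoing edges enter $K$ disjoint *strands*. Each strand is a directed path of $(w-1)K$ tree vertices followed by a leaf. The *top* of the fan is the first vertex of its out-tree.

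A **funnel** $Z$ consists of $K$ disjoint *strands* whose last vertices supply the $K$ incoming edges of a complete binary in-tree with $D$ levels of reticulations. Each strand starts with a tree vertex that carries a pendant leaf. It continues as a directed path through $K\cdot|\{Y:Y\prec Z\}|$ reticulations. We count the pendant leaf as part of the strand. The *bottom* of the funnel is the last vertex of its in-tree.

Connect these pieces as follows.

- Whenever $Y\prec Z$, add one edge from each strand of $Y$ to each strand of $Z$. Use each tree vertex of a fan strand exactly once as a tail, and each reticulation of a funnel strand exactly once as a head.
- Join $\rho$ to the first vertices of all funnel strands by a binary out-tree.
- Attach a leaf to the bottom of each $S_p$ and each $T_p$. Call its pendant edge the *exit edge* of that funnel.

Give all leaves distinct labels, and call the resulting graph $B$. Complete $B$ in two ways.

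- **The network $N$.** For each $p$, subdivide the exit edge of $S_p$ and add an edge from the new vertex to the top of $A_p$. Also add an edge from the bottom of $O_p$ to the top of $C_p$.
- **The network $N'$.** For each $p$, subdivide the exit edge of $T_p$ and add an edge from the new vertex to the top of $C_p$. Also add an edge from the bottom of $O_p$ to the top of $A_p$.

All vertices have the required types. In $N$, every edge between two of the fans and funnels points forward in the order
$$
S_w,A_w,\dots,S_1,A_1,\quad O_w,C_w,\dots,O_1,C_1,\quad T_1,\dots,T_w. \tag{4}
$$
So $N$ is acyclic. The renaming
$$
A_p\leftrightarrow C_{w+1-p},\qquad S_p\leftrightarrow T_{w+1-p},\qquad O_p\leftrightarrow O_{w+1-p} \tag{5}
$$
preserves $\prec$ and exchanges the two completion rules. Hence $N'$ is also acyclic.

Clearly $r(N)=r(N')$. In either network, prune the $2w$ edges entering the tops of the fans at their tails. The two resulting graphs are the same, so
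$$
d_{\rm AD}(N,N')\le2w .
$$

### 5.3 What survives a short sequence

Let $N=N_0,N_1,\dots,N_m\cong N'$ be a shortest PR sequence. By Theorem 1, $m\le4w$. We regard each $N_i$ as a concrete graph obtained from $N_{i-1}$ by *operation $i$*. A vertex, and each edge-end at that vertex, keeps its identity until the vertex is suppressed.

An operation *touches* an existing vertex if it deletes, subdivides or merges an edge incident with that vertex. A tail or head move touches at most the suppressed vertex, its three neighbours and the two ends of the subdivided edge. A deletion touches at most six vertices, and an addition at most four.

Call a strand *good* if none of its vertices is ever touched. At most $6m<K$ strands are not good, so every fan and every funnel has a good strand. The *mark* of a good fan strand is its first vertex. The *mark* of a good funnel strand is the vertex from which it feeds the in-tree. Marks have two properties.

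- **(M1)** No mark is ever suppressed. If $Y\prec Z$, then every mark of $Y$ reaches every mark of $Z$ in every $N_i$.
- **(M2)** An isomorphism $N_m\to N'$ sends each mark to the same vertex of $B$.

Property (M1) holds because good strands, and the edges between them, never change.

For (M2), start at the leaf of a good strand, which the isomorphism fixes. A fan strand is recovered by repeatedly taking the unique parent. A funnel strand is recovered by taking the parent of the leaf and then, as far as needed, its other child and successive unique children. These steps are the same in $N_m$ and in $N'$.

By (M1) and (M2), the argument below applies equally to the reversed sequence after the renaming (5). We refer to this as *symmetry*.

Let $\mathcal O$, $\mathcal A$ and $\mathcal C$ be the sets of all marks of the $O_p$, the $A_p$ and the $C_p$, respectively. We use the potential of Section 5.1 with this $\mathcal O$ and with $\mathcal Z=\mathcal A\cup\mathcal C$. Put
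$$
\varepsilon=12m/K<\tfrac12 .
$$

Suppose that $f$ vanishes on $\mathcal A$ and equals $\kappa_p\in[0,2]$ on the marks of $C_p$. In $N$, each mark of $O_p$ is joined to each mark of $C_p$ by a path with $2D$ interior vertices, none of which is a terminal. If $O_p$ and $C_p$ together have $\beta_p$ strands that are not good, there are at least $K^2-\beta_pK$ such paths. Since $\sum_p\beta_p\le6m$, (3) gives
$$
\Phi_f(N_0)\ge\sum_{p=1}^w\kappa_p\Bigl(1-\frac{\beta_p}K\Bigr)\ge\sum_{p=1}^w\kappa_p-\varepsilon. \tag{6}
$$

Using indicator functions for $f$, define
$$
\alpha_i=\Phi_{\mathbf 1_{\mathcal A}}(N_i),\qquad \gamma_i=\Phi_{\mathbf 1_{\mathcal C}}(N_i),\qquad \Delta_i=\gamma_i-\alpha_i .
$$
By (3), $\Delta_i=\Phi_{\mathbf 1_{\mathcal C}-\mathbf 1_{\mathcal A}}(N_i)$. Lemma 7(a) with $I=[-1,1]$ therefore gives
$$
|\Delta_i-\Delta_{i-1}|\le1. \tag{7}
$$

### 5.4 The cost of the first connection

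Let $\theta$ be the first index for which some vertex of $\mathcal O$ reaches some vertex of $\mathcal A$ in $N_\theta$. It exists by (M2), and $\theta\ge1$ by (4).

**Lemma 8.** $\ \theta+\Delta_\theta\ge2w-\tfrac32-\varepsilon$.

*Proof.* Let $Q$ be the least index such that a mark of $A_Q$ is reachable from $\mathcal O$ in $N_\theta$. Choose a mark $o$ of some $O_p$ and a mark $a$ of $A_Q$ with $o\leadsto a$. Then $p\le Q$, since otherwise $A_Q\prec O_p$ and (M1) would give a cycle.

**Step 1: consequences of acyclicity.** In $N_\theta$ the following hold.

(i) For $j>Q$, no mark of $C_j$ is reachable from $\mathcal O$.

(ii) For $q<Q$, no mark of $S_q$ reaches a mark of $A_q$.

To prove (i), suppose that a mark $o'$ of $O_i$ reaches a mark $c$ of $C_j$. If $i\le Q$, then $C_j\prec O_i$ gives a cycle. If $i>Q$, then $A_Q\prec O_i$ and $C_j\prec O_p$ give the closed walk $o\leadsto a\leadsto o'\leadsto c\leadsto o$. Both are impossible.

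To prove (ii), note that $A_Q\prec S_q$. A path as in (ii) would therefore make a mark of $A_q$ reachable from $o$, contrary to the choice of $Q$.

**Step 2: finding $Q-1$ special operations.** We claim that at least $Q-1$ of the operations $1,\dots,\theta-1$ have a new edge whose head reaches $\mathcal A$ immediately after the operation.

Suppose that a reticulation of $N$ is eventually suppressed. This happens in a head move or a deletion, which detaches one of its two incoming edge-ends. Call that end *forbidden*. At most $m$ reticulations have a forbidden end.

Fix $q<Q$. Walk upwards in $N$ from the bottom of $S_q$ through its in-tree, avoiding forbidden ends. Every step offers at least one choice, and on every such walk at least $D-m$ steps offer two. The number of strands at which the walk can arrive is therefore at least
$$
2^{D-m}\ge2^{5w}>24w\ge6m .
$$
One of these strands is good. Hence $N$ contains a path $P_q$ from a mark of $S_q$ to a mark of $A_q$ that uses no forbidden end. It runs through the in-tree of $S_q$, the vertex on its exit edge and the out-tree of $A_q$. The paths $P_1,\dots,P_{Q-1}$ are pairwise vertex-disjoint.

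Follow $P_q$ through the sequence, allowing its edges to be subdivided and its interior vertices to be suppressed. Stop at the first operation that

- is a tail move of an edge of $P_q$, or
- creates a reticulation on $P_q$.

Call this the *event* of $q$. Before the event, every reticulation on $P_q$ is an original one, and $P_q$ uses no forbidden end. So, up to and including the event, no head move or deletion removes an edge of $P_q$. The path thus survives until its event. By (ii), the event occurs among the operations $1,\dots,\theta$.

Immediately after the event of $q$, the head of the new edge reaches a mark of $A_q$ along the rest of $P_q$.

Different indices have different events. Indeed, the paths still being followed remain disjoint, a tail move moves one edge and creates no reticulation, and any other operation creates at most one reticulation.

Finally, operation $\theta$ is not an event. By the choice of $\theta$, a path from $o$ to $a$ in $N_\theta$ must use the new edge of that operation. If the head of this edge reached a mark of $A_q$ with $q<Q$, then $Q$ would not be minimal. This proves the claim.

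**Step 3: the potential.** Let $f$ be $0$ on $\mathcal A$, $1$ on the marks of $C_1,\dots,C_Q$, and $2$ on the marks of $C_{Q+1},\dots,C_w$. By (6) and (i),
$$
\Phi_f(N_0)\ge2w-Q-\varepsilon,\qquad \Phi_f(N_\theta)=\gamma_\theta .
$$

Consider one of the $Q-1$ operations from Step 2. Every vertex it creates reaches $\mathcal A$ afterwards. If it is a tail move, the suppressed vertex reached $\mathcal A$ beforehand. Since the operation precedes operation $\theta$, none of these vertices is reachable from $\mathcal O$ in the respective network. By Lemma 7(b), the operation does not decrease $\Phi_f$.

Every other operation decreases $\Phi_f$ by at most one. Hence
$$
\theta-(Q-1)\ge2w-Q-\varepsilon-\gamma_\theta,
$$
that is, $\theta+\gamma_\theta\ge2w-1-\varepsilon$. Moreover, by (3), Lemma 7(a) and the choice of $\theta$,
$$
2\alpha_\theta\le\Phi_{2\cdot\mathbf 1_{\mathcal A}}(N_\theta)\le\Phi_{2\cdot\mathbf 1_{\mathcal A}}(N_{\theta-1})+1=1 .
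$$
Since $\Delta_\theta=\gamma_\theta-\alpha_\theta$, the lemma follows. ∎

### 5.5 Proof of Theorem 3

Let $\theta'$ be the last index for which some vertex of $\mathcal O$ reaches some vertex of $\mathcal C$ in $N_{\theta'}$. By symmetry, $0\le\theta'<m$, and Lemma 8 gives
$$
(m-\theta')-\Delta_{\theta'}\ge2w-\tfrac32-\varepsilon. \tag{8}
$$

Suppose first that $\theta\le\theta'$. By (7), $\theta'-\theta\ge\Delta_\theta-\Delta_{\theta'}$. Together with Lemma 8 and (8), this yields
$$
m\ge(\theta+\Delta_\theta)+(m-\theta'-\Delta_{\theta'})\ge4w-3-2\varepsilon .
$$

Suppose instead that $\theta'<\theta$. By (6), the potential $\Phi_{2\cdot\mathbf 1_{\mathcal C}}$ is at least $2w-\varepsilon$ on $N_0$. It vanishes on $N_{\theta'+1}$. Lemma 7(a) therefore gives $\theta'+1\ge2w-\varepsilon$. By symmetry, $m-\theta+1\ge2w-\varepsilon$. Since $\theta'+1\le\theta$, we obtain $m\ge4w-1-2\varepsilon$.

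In both cases $m\ge4w-3$, because $m$ is an integer and $2\varepsilon<1$. Section 5.2 showed that $r(N)=r(N')$ and $d_{\rm AD}(N,N')\le2w$. This completes the proof. ∎

**Remark.** These pairs satisfy $2d_{\rm AD}-3\le d_{\rm PR}\le2d_{\rm AD}$, and their agreement distance tends to infinity with $w$. This settles the multiplicative constant for PR. We have not determined the best additive term.
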